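\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\SB}{\mathbf{\Sigma}}
\newcommand{\PB}{\mathbf{\Pi}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\jjj}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\bt}{\nn^{<\nn}}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On definable selective ideals and Rosenthal compacta}
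\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every point of a separable Rosenthal compactum determines an analytic
selective ideal. We prove that the converse fails, even for $F_\sigma$
ideals and even up to Rudin--Keisler images. Moreover, it is
$\SB^1_2$-hard to decide whether an $F_\sigma$ selective ideal comes from
a Rosenthal compactum, so these ideals cannot be described by a countable
list of forbidden Borel ideals. We also characterize analytic selective
ideals by a dichotomy for sets of probability measures.
\end{abstract}


\section{Introduction}

A \textit{Rosenthal compactum} is a pointwise compact set of real-valued
Baire-1 functions on a Polish space. The way a sequence $(f_n)_n$ in a
compact space accumulates at a point $f$ is recorded by two orthogonal
families. One consists of the infinite sets of indices along which the
sequence converges to $f$. The other is
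\[ \iii_f=\big\{A\subseteq\nn: f\notin\overline{\{f_n:n\in A\}}\big\}. \]
\begin{defn}
An ideal $\iii$ on $\nn$ is representable if $\iii=\iii_f$ for some
sequence $(f_n)_n$ and some point $f$ in a Rosenthal compactum.
\end{defn}
Representable ideals are analytic (see \cite{Kra}). They have the
Fr\'echet property by the theorem of J.~Bourgain, D.~H.~Fremlin and
M.~Talagrand \cite{BFT}, and they are bisequential by work of R.~Pol
\cite{Pol} and G.~Debs \cite{De}. S.~Todor\v{c}evi\'{c} \cite{To1} showed
that they are selective in the sense of A.~R.~D.~Mathias \cite{Ma}, and
that selectivity and bisequentiality coincide for analytic ideals.

Much of the local theory of Rosenthal compacta has turned out to depend on
these properties alone. This is so for the tree theorem of A.~Krawczyk
\cite{Kra} and for the analysis of non-$G_\delta$ points in \cite{To2}.
P.~Dodos and V.~Kanellopoulos \cite{DK} derived dichotomies behind both
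results from their notion of an M-family; see also \cite[\S 4.2]{AT}. One
is led to the \textit{representation problem}: is every analytic selective
ideal representable and, if not, which combinatorial property singles out
the representable ones? We refer to \cite{To3}, \cite{TU} and \cite{Uz}
for the background. We know of no earlier answer to either part.

Our first result answers the first part. Selectivity passes from an ideal
to its Rudin--Keisler images, so one might hope for a representation at
least up to images. This fails as well (the definitions are in \S 2).
\medskip

\noindent\textbf{Theorem I.} \textit{There is an $F_\sigma$ selective ideal
which is not representable, and which is not even an image of a
representable ideal.}
\medskip

\noindent If images are not an issue, there is a very concrete example:
the families of rational convex polygons in the unit square which can be
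pierced by finitely many points (Proposition \ref{p:poly}).

One would next try to add a condition to selectivity, or to list the
minimal non-representable ideals. Our main result shows that neither plan
can be carried out in the usual way.
\medskip

\noindent\textbf{Theorem II.} \textit{For every $\SB^1_2$ set
$P\subseteq 2^\nn$ there is an $F_\sigma$ subset of
$2^\nn\times\mathcal{P}(\nn)$ whose sections $\iii_z$ $(z\in 2^\nn)$ are
selective ideals, and such that $\iii_z$ is representable if and only if
$z\in P$.}
\medskip

\noindent For Borel ideals, selectivity, the Fr\'echet property and the
usual diagonal sequence properties are $\PB^1_2$ conditions. So is the
omission of countably many given Borel ideals. By Theorem II, no $\PB^1_2$
condition characterizes representability (see also Corollary
\ref{c:basis}). Complexity has been used to exclude bases by
Todor\v{c}evi\'{c} and Z.~Vidny\'anszky \cite{TV} for Borel graphs, and by
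J.~Greb\'{\i}k and M.~Hru\v{s}\'ak \cite{GH} for tall ideals.

The absence of a representation raises the question of how much of the
analytic theory of Rosenthal compacta is shared by selective ideals. The
closed convex hull of a uniformly bounded Rosenthal compactum is again a
Rosenthal compactum \cite{BFT}. Our last result shows that the local form
of this theorem holds for all analytic selective ideals, and characterizes
them.
\medskip

\noindent\textbf{Theorem III.} \textit{An analytic ideal $\iii$ on $\nn$ is
selective if and only if, for every nonempty set $M$ of probability
measures on $\nn$, either
\begin{enumerate}
\item[(i)] there is $A\in\iii$ with $\inf_{\mu\in M}\mu(A)>0$, or
\item[(ii)] there is a sequence $(\mu_k)_k$ in $M$ with $\mu_k(A)\to 0$
for every $A\in\iii$.
\end{enumerate}}
\medskip

The ideals in Theorems I and II are built from compact families of
``lines''. Transversality of the lines gives selectivity. A representation,
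on the other hand, supplies functions which cannot oscillate independently
along any line. We exploit this by Baire category in Theorem I. In Theorem
II we average, and we extract from the representation definable
information about the branches of a family of trees. The last step is a
diagonalization in the spirit of \cite{AK} and \cite{TV}.

Section 2 contains the preliminaries and \S 3 the example of the polygons.
In \S 4 we isolate the properties of representable ideals that we use.
Theorems I, II and III are proved in \S 5, \S 6 and \S 7 respectively.


\section{Preliminaries}

\subsection{Ideals} An \textit{ideal} on a countable set $N$ is a family
$\iii\subseteq\mathcal{P}(N)$ which contains the finite sets, does not
contain $N$, and is closed under subsets and finite unions. Sets outside
$\iii$ are called \textit{positive}. By $\iii^\perp$ we denote the family
of infinite sets which have finite intersection with every member of
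$\iii$. An ideal on $\nn$ is \textit{selective} if for every decreasing
sequence $(D_n)_n$ of positive sets there is a positive set $D$ with
$D\setminus\{0,\dots,n\}\subseteq D_n$ for all $n\in D$. It is
\textit{bisequential} if every ultrafilter disjoint from $\iii$ contains
countably many sets such that each member of $\iii$ misses one of them. It
is enough to check this for a family of generators of $\iii$.

The following is \cite[Exercise 12.3]{To1} combined with
\cite[Propositions 5 and 6]{DK}.
\begin{thm}\label{t:sel}
For an analytic ideal $\iii$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\iii$ is selective.
\item[(ii)] $\iii$ is bisequential.
\item[(iii)] For every decreasing sequence of positive sets there is a
member of $\iii^\perp$ almost contained in all of them.
\end{enumerate}
\end{thm}
Condition (iii) says that $\iii$ has the Fr\'echet property (every positive
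set contains a member of $\iii^\perp$) and that $\iii^\perp$ is an M-family.

An ideal $\iii$ on $N$ is an \textit{image} of an ideal $\jjj$ on a
countable set $D$ if $\iii=\{A:\pi^{-1}(A)\in\jjj\}$ for some map
$\pi:D\to N$. Condition (iii) clearly passes to images.

\subsection{Rosenthal compacta} We need three classical results.
\begin{thm}\label{t:ros}
\begin{enumerate}
\item[(i)] \textup{(\cite{Ro}, \cite{BFT})} A Rosenthal compactum is
sequentially compact, and each point in the closure of one of its subsets
is the limit of a sequence from that subset.
\item[(ii)] \textup{(\cite{Go})} If $D$ is a countable dense subset of a
Rosenthal compactum $K$, then $\{\varphi|_D:\varphi\in C(K)\}$ is an
analytic subset of $\rr^D$.
\item[(iii)] \textup{(\cite{Ro})} Let $(f_n)_n$ be a uniformly bounded
sequence of continuous functions on a Polish space. If each of its
subsequences has a pointwise convergent subsequence, then its pointwise
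closure is a Rosenthal compactum.
\end{enumerate}
\end{thm}

\subsection{Trees and definability} We write $\sqsubseteq$ for
end-extension, $\con$ for concatenation, $[v]$ for the basic open set
determined by a finite sequence $v$, and $[T]$ for the body of a tree $T$.
Trees are nonempty and downwards closed, and the set of trees on $\nn$
carries the product topology. Sequences of equal length are compared
coordinatewise by $\leq$. Integrals over $2^\nn$ refer to the usual product
measure.

From \cite{Ke} we use the following facts. An analytic relation has a
uniformization which is both Baire and universally measurable (Jankov--von
Neumann). A Baire measurable map between Polish spaces is continuous on a
dense $G_\delta$ set. A co-analytic subset of $E\times\nn$, with $E$
Polish, is uniformized by a partial function with co-analytic graph.

A bounded function $h\geq 0$ on a Polish space is \textit{lower
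semianalytic} if $\{h<c\}$ is analytic for every $c$. Such functions are
universally measurable. Their class is closed under sums, multiplication by
positive constants and by indicators of Borel sets, Borel substitutions,
bounded upper limits of sequences, and integration of one variable against
a Borel probability measure \cite[Lemma 7.30 and Proposition 7.48]{BS}.


\section{Piercing ideals and a first example}

Let $(C_n)_{n\in N}$ be a countable family of nonempty closed subsets of a
compact metric space $E$, such that no finite set meets all of them. Its
\textit{piercing ideal} consists of the sets $A\subseteq N$ for which some
finite subset of $E$ meets $C_n$ for every $n\in A$. By compactness, this
ideal is $F_\sigma$. Given an ultrafilter $\uuu$ on $N$, we say that
$F\subseteq E$ is \textit{avoided} if
$\{n:C_n\cap F=\varnothing\}\in\uuu$. Note that $\uuu$ is disjoint from the
piercing ideal exactly when every singleton is avoided. Theorem \ref{t:sel}
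gives the following.
\begin{fact}\label{f:pierce}
Suppose that, for every ultrafilter disjoint from the piercing ideal, $E$
is a countable union of avoided sets. Then the piercing ideal is selective.
\end{fact}
\begin{prop}\label{p:poly}
Let $\iii$ be the piercing ideal of the convex polygons with rational
vertices in $[0,1]^2$. Then $\iii$ is $F_\sigma$ and selective. If
$\iii=\iii_f$ for a family $(f_C)_C$ and a point $f$ in a compact Hausdorff
space $K$, then a closed subset of $K$ maps continuously onto
$\{0,1\}^{\mathfrak{c}}$. In particular, $K$ is not sequentially compact
and $\iii$ is not representable.
\end{prop}
The selectivity of $\iii$ also follows from the colorful infinite
$(p,q)$-theorem of A.~Jung and D.~P\'alv\"olgyi \cite{JP}. We give a direct
argument.
\begin{proof}
Let $\uuu$ be an ultrafilter disjoint from $\iii$, and put $L_0=\rr^2$.
Given a nonempty affine subspace $L_i$, let $L_{i+1}$ be the affine hull of
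the $\uuu$-limit, in the Hausdorff metric, of the sets $C\cap L_i$. (We put
$L_{i+1}=\varnothing$ if $L_i$ is avoided.) This limit is convex. A point
of its interior relative to $L_i$ would belong to $\uuu$-almost every
polygon, so there is no such point, and $L_{i+1}$ is a proper subspace of
$L_i$. Thus we reach the empty set in at most three steps. Every compact
subset of $L_i\setminus L_{i+1}$ is avoided, and Fact \ref{f:pierce}
applies.

Now let $K$ be as in the statement, and fix a circle $S$ inside the open
square. For $x\in S$ choose a continuous $\varphi_x:K\to[0,1]$ which is $1$
on $\{f_C:x\in C\}$ and vanishes on a neighborhood of $f$. The polygons $C$
with $\varphi_x(f_C)>0$ are pierced by a finite set $F_x$. Pick a rational
open disc $D_x\ni x$, inside the square, which misses $F_x\setminus\{x\}$.
Then $\varphi_x(f_C)=1_C(x)$ whenever $C\subseteq D_x$.

There are a disc $D$ and a set $S'\subseteq S$ of size $\mathfrak{c}$ with
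$D_x=D$ for all $x\in S'$. Given disjoint finite sets $F,F'\subseteq S'$,
some rational convex polygon $C\subseteq D$ contains $F$ and misses $F'$.
Hence $(\varphi_x)_{x\in S'}$ maps the closure of $\{f_C:C\subseteq D\}$
onto $\{0,1\}^{S'}$.
\end{proof}


\section{Properties of representable ideals}

We start by replacing the compact space with a set of test functions. For
$g\in[0,1]^N$ let $\supp g=\{n:g(n)>0\}$.
\begin{lem}\label{l:G}
Let $\iii$ be a representable ideal on $N$. Then there is an analytic
convex set $\GG\subseteq[0,1]^N$, with $0\in\GG$, such that the following
hold.
\begin{enumerate}
\item[(G1)] For every $A\in\iii$ there is $g\in\GG$ with $g=1$ on $A$ and
$\supp g\in\iii$.
\item[(G2)] Every sequence in $N$ has a subsequence $(n_k)_k$ such that
$(g(n_k))_k$ converges for all $g\in\GG$.
\item[(G3)] Every positive set contains a sequence $(n_k)_k$ such that
$g(n_k)\to0$ for all $g\in\GG$.
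\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\{f_n:n\in N\}$ is dense in $K$. Let $\GG$ consist of
the functions $n\mapsto\varphi(f_n)$, where $\varphi:K\to[0,1]$ is
continuous and $\varphi(f)=0$. It is analytic by Theorem \ref{t:ros}(ii).
Urysohn's lemma gives (G1), and Theorem \ref{t:ros}(i) gives (G2) and (G3).
\end{proof}
In the opposite direction we have the following.
\begin{lem}\label{l:rep}
Let $E$ be a Polish space and $e\mapsto H_e\subseteq N$ a Borel map whose
values generate an ideal $\iii$. Assume that every sequence in $N$ has a
subsequence along which $1_{H_e}$ converges for all $e\in E$. Then $\iii$
is representable.
\end{lem}
\begin{proof}
Put $f_n(e)=1_{H_e}(n)$, and refine the Polish topology of $E$ so that all
the $f_n$ become continuous. By Theorem \ref{t:ros}(iii) their closure is a
Rosenthal compactum. The function $0$ lies outside the closure of
$\{f_n:n\in A\}$ exactly when finitely many of the sets $H_e$ cover $A$.
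\end{proof}
In the next two lemmas $\GG\subseteq[0,1]^N$ is any set satisfying (G2).
\begin{lem}\label{l:rad}
If $u\mapsto g_u$ is a Borel map from $2^\nn$ into $\GG$ and
$v\in2^{<\nn}$, then
\[ \lim_{r\to\infty}\ \sup_{n\in N}\Big|\int_{[v]}g_u(n)(-1)^{u(r)}\,du\Big|=0. \]
\end{lem}
\begin{proof}
By (G2) and dominated convergence, the functions $u\mapsto g_u(n)$
$(n\in N)$ form a relatively compact subset of $L_2$. The functions
$1_{[v]}(u)(-1)^{u(r)}$ form a bounded weakly null sequence.
\end{proof}
The second lemma is a version of Bourgain's strong regularity of duals of
spaces not containing $\ell_1$ (see \cite{GGMS}). We write $\osc(n,O)$ for
the oscillation of $\omega\mapsto g_\omega(n)$ on $O$.
\begin{lem}\label{l:osc}
Let $\omega\mapsto g_\omega$ be a continuous map from a nonempty Polish
space into $\GG$, and let $\eps>0$. Then there are nonempty open sets
$O_1,\dots,O_R$, not necessarily distinct, such that
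$\frac1R\sum_{l=1}^R\osc(n,O_l)\leq\eps$ for every $n\in N$.
\end{lem}
\begin{proof}
Suppose not. We construct nonempty open sets $O_v$ $(v\in2^{<\nn})$,
starting with the whole space. Given $(O_v)_{v\in2^r}$, pick $n_r$ with
$2^{-r}\sum_v\osc(n_r,O_v)>\eps$. Choose $O_{v\con0}$ and $O_{v\con1}$ of
diameter at most $2^{-r}$ in a complete metric, with closures inside $O_v$,
such that
\[ g_\omega(n_r)-g_{\omega'}(n_r)\geq\osc(n_r,O_v)-\eps/2
\qquad(\omega\in O_{v\con0},\ \omega'\in O_{v\con1}). \]
For $u\in2^\nn$ let $\omega(u)$ be the point of $\bigcap_rO_{u|r}$. Then
$\int g_{\omega(u)}(n_r)(-1)^{u(r)}du\geq\eps/4$ for all $r$, contrary to
Lemma \ref{l:rad}.
\end{proof}


\section{Proof of Theorem I}

Let $Z=2^\nn$, with coordinatewise addition modulo $2$, and let $S:Z\to Z$
be the shift. Let $X$ and $Y$ be disjoint copies of $Z\times Z^\nn$, with
fixed compatible metrics. For $y=(a,(c_k)_k)\in Y$ and $z\in Z$ we set
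\[ \gamma(y,z)=\big(z,(c_k+a(k)S^kz)_k\big)\in X,
\qquad L_y=\gamma(\{y\}\times Z). \]
We call the sets $L_y$ \textit{lines}. They have the following properties.
\begin{enumerate}
\item[(O1)] The map $\gamma$ is continuous and open. Indeed,
$(y,z)\mapsto(a,\gamma(y,z))$ is a homeomorphism onto $Z\times X$.
\item[(O2)] If $S^kz\neq S^kz'$ for all $k$, then the two points
$\gamma(y,z)$ and $\gamma(y,z')$ determine $y$. Indeed, they determine
$a(k)(S^kz+S^kz')$, hence $a(k)$, hence $c_k$.
\item[(O3)] Let $m\in\nn$ and $w\in Z$, and let $y'$ be obtained from $y$
by adding $1$ to $a(m)$ and $w$ to $c_m$. Then $\gamma(y',z)=\gamma(y,z)$
if and only if $S^mz=w$.
\end{enumerate}
Fix a homeomorphism of $2^\nn$ onto $Y$, and call the images of the basic
open sets \textit{cells}. For each $\eps>0$ only finitely many cells have
diameter larger than $\eps$. Let $N$ be the set of pairs $(V,U)$, where $V$
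is a cell and $U$ is a possibly empty clopen subset of $X$, such that
\begin{enumerate}
\item[(a)] $U\subseteq\gamma(V\times Z)$, and
\item[(b)] $\diam(U\cap L_y)\leq\diam V$ for every $y\in Y\setminus V$.
\end{enumerate}
Let $\iii$ be the piercing ideal of the subsets $V\cup U$ of $Y\cup X$,
indexed by $(V,U)\in N$.
\begin{lem}
The $F_\sigma$ ideal $\iii$ is selective.
\end{lem}
\begin{proof}
Let $\uuu$ be an ultrafilter disjoint from $\iii$. The pairs with a given
first coordinate form a member of $\iii$. So $\diam V\to0$ along $\uuu$,
and the cells $V$ converge to a point $y$. Compact subsets of
$Y\setminus\{y\}$ are avoided and, by (a), so are compact subsets of
$X\setminus L_y$. As $\{y\}$ is avoided, (b) shows that
$\diam(U\cap L_y)\to0$ along $\uuu$. Hence there is $x\in L_y$ such that
every compact subset of $L_y\setminus\{x\}$ is avoided. Finally $\{x\}$ is
avoided, and Fact \ref{f:pierce} applies.
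\end{proof}
Assume, towards a contradiction, that $\iii=\{A:\pi^{-1}(A)\in\jjj\}$,
where $\jjj$ is a representable ideal on $D$ and $\pi:D\to N$. Let
$\GG\subseteq[0,1]^D$ be given by Lemma \ref{l:G} for $\jjj$. By (G1) and
the Jankov--von Neumann theorem, there is a Baire measurable map
$X\ni x\mapsto g_x\in\GG$ such that
\begin{equation}\label{e:one}
g_x(d)=1\ \text{ whenever }\ \pi(d)=(V,U)\text{ and }x\in U.
\end{equation}
Its restriction to some set $X^*=\bigcap_jX_j$, with each $X_j$ dense and
open, is continuous. Put $Z_y=\{z:\gamma(y,z)\in X^*\}$. By (O1) and the
Kuratowski--Ulam theorem, the set $Y^*$ of those $y$ for which the
$G_\delta$ set $Z_y$ is dense is comeager.
\begin{lem}\label{l:unif}
For every $y\in Y^*$ there is $k\geq1$ with the following property. Let
$(V,U)\in N$ be such that $V$ lies within distance $1/k$ of $y$,
$y\notin V$ and $U\cap L_y=\varnothing$. Then there are $d\in D$ with
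$\pi(d)=(V,U)$ and $v\in2^k$ such that $g_{\gamma(y,z)}(d)\leq1/2$ for all
$z\in Z_y\cap[v]$.
\end{lem}
\begin{proof}
Otherwise choose a counterexample $n_k=(V_k,U_k)$ for each $k$. By (a),
every point of $Y\cup X$ lies in $V_k\cup U_k$ for only finitely many $k$.
So $\{n_k:k\geq1\}\notin\iii$. By (G3) there are $d_i\in D$ and $k_i$ with
$\pi(d_i)=n_{k_i}$ and $g(d_i)\to0$ for all $g\in\GG$. The fibers of $\pi$
belong to $\jjj$, so (G1) gives $k_i\to\infty$. By the Baire category
theorem in $Z_y$, there are $v\in2^{<\nn}$ and $i_0$ such that
$g_{\gamma(y,z)}(d_i)\leq1/2$ for all $i\geq i_0$ and $z\in Z_y\cap[v]$.
This contradicts the choice of $n_{k_i}$ once $i\geq i_0$ and
$k_i\geq|v|$.
\end{proof}
Fix $k$ and a cell $V^*$, of diameter less than $1/k$, such that the points
of $Y^*$ for which $k$ works in Lemma \ref{l:unif} are dense in $V^*$. We
say that a subset of $X$ \textit{lies over} $v\in2^k$ if it is contained in
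$[v]\times Z^\nn$. A finite family of clopen subsets of $X$ is
\textit{aligned} if each member lies over some $v\in2^k$ and some line
$L_y$ with $y\in V^*$ meets all the members. The set of such $y$ is open.
\begin{lem}\label{l:split}
Let $(O_i)_{i\in I}$ be aligned and $j\in\nn$. Then there are $d\in D$,
$v\in2^k$ and clopen sets $O_i^0,O_i^1\subseteq O_i\cap X_j$ of diameter at
most $2^{-j}$, which together form an aligned family, with the following
property. If $O_i$ lies over $v$, then $g_x(d)\leq2/3$ for
$x\in O^0_i\cap X^*$ and $g_x(d)=1$ for $x\in O^1_i$.
\end{lem}
\begin{proof}
Choose $y\in V^*\cap Y^*$ for which $k$ works and such that $L_y$ meets
every $O_i$. Take $m$ so large that there are $t_i\in2^m$ with
$\gamma(\{y\}\times[t_i])\subseteq O_i$, and that no change of the
coordinates $a(m)$ and $c_m$ moves $y$ out of $V^*$. As $Z_y$ is comeager,
there is $w\in Z$ with $t_i\con w\in Z_y$ for all $i$. Let $y'\in V^*$ be as
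in (O3). Then
\[ p_i=\gamma(y,t_i\con w)\in O_i\cap X^*\cap L_y\cap L_{y'}. \]
Choose $z_i$ near $t_i\con w$ so that $q_i=\gamma(y',z_i)\in O_i$, that
$S^mz_i\neq w$, and that any two of the $z_i$ differ in infinitely many
coordinates. By (O3), $q_i\notin L_y$. By (O2), $y'$ is the only point of
$Y$ whose line contains two of the $q_i$.

Pick a cell $V$ with $y'\in V\subseteq V^*\setminus\{y\}$. By (O1) and the
compactness of $Y\setminus V$, there are clopen neighborhoods
$U_i\subseteq O_i$ of the $q_i$ such that
$U_i\subseteq\gamma(V\times Z)\setminus L_y$, $\diam U_i\leq\diam V$, and
no line $L_{y''}$ with $y''\notin V$ meets two of them. Hence
$(V,\bigcup_iU_i)\in N$, and Lemma \ref{l:unif} applied to this pair
provides $d$ and $v$. By \eqref{e:one}, $g_x(d)=1$ on each $U_i$.

If $O_i$ lies over $v$, then $g_{p_i}(d)\leq1/2$. In this case choose a
clopen neighborhood $W_i\subseteq O_i$ of $p_i$ with $g_x(d)\leq2/3$ on
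$W_i\cap X^*$. Otherwise put $W_i=O_i$. The line $L_{y'}$ meets all the
sets $W_i$ and $U_i$. So does $L_{y''}$ for some $y''\in V^*\cap Y^*$, and
it meets each of them in a point of $X^*$. We take for
$O^0_i\subseteq W_i$ and $O^1_i\subseteq U_i$ small clopen neighborhoods of
these points.
\end{proof}
Start with the sets $O_{v,\varnothing}=[v]\times Z^\nn$ $(v\in2^k)$ and
apply Lemma \ref{l:split} repeatedly. At stage $j$ we split each
$O_{v,\sigma}$ $(\sigma\in2^j)$ into $O_{v,\sigma\con0}$ and
$O_{v,\sigma\con1}$, and we obtain $d_j\in D$ and $v_j\in2^k$. There is $v$
such that $J=\{j:v_j=v\}$ is infinite. For $\xi\in2^\nn$, the unique point
$x$ of $\bigcap_jO_{v,\xi|j}$ belongs to $X^*$. For $j\in J$ it satisfies
$g_x(d_j)\leq2/3$ if $\xi(j)=0$, and $g_x(d_j)=1$ if $\xi(j)=1$. As $\xi$
is arbitrary, the sequence $(d_j)_{j\in J}$ violates (G2). This proves
Theorem I.


\section{Proof of Theorem II}

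We attach an ideal to every continuous family of trees $(T_s)_{s\in2^\nn}$
of a certain kind. We then show that the ideal is representable if branches
of the trees can be chosen in a Borel way, and that a weak converse holds.
The notation of \S 5 is no longer in force.

\subsection{The lines} An \textit{edge} is a pair $(p,r)\in\bt\times\nn$.
Its \textit{endpoints} are $p$ and $p\con r$. Fix a bijection
$\kappa:\bt\to\nn$. A \textit{label} is a tuple $e=(p,r,v,\sigma,\iota)$,
where $(p,r)$ is an edge, $v\in2^{\kappa(p)}$ and $\sigma,\iota\in\{0,1\}$.
For $u\in2^\nn$ we set
\[ e[u]=\begin{cases} p\con r&\text{if $v\sqsubset u$ and $u(r)=\sigma$,}\\
p&\text{otherwise.}\end{cases} \]
The bit $\iota$ serves only to make certain measures non-atomic. Let $E_j$
be the finite set of labels with $\kappa(p)\leq j$ and $r\leq j$. Let $Q_j$
be the set of endpoints of their edges, and let $\Gamma_j$ be the power set
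of $E_j\times2^j$, a group under symmetric difference. We define
\[ Y=\prod_j(E_j\times\Gamma_j),\qquad
X=2^\nn\times\prod_j(Q_j\times\Gamma_j), \]
and we write points of $X$ as $x=(u,(\tau_j(x),w_j(x))_j)$. For
$y=(e_j,c_j)_j\in Y$ let
\[ \gamma(y,u)=\Big(u,\big(e_j[u],\,c_j\triangle\{(e_j,u|j)\}\big)_j\Big),
\qquad L_y=\gamma(\{y\}\times2^\nn). \]
For $t=y|j$ let $V_t$ be the set of those $x=(u,\dots)\in X$ for which
$(\tau_i,w_i)$ takes the same value at $x$ and at $\gamma(y,u)$ for all
$i<j$. This set is clopen, it depends only on $t$, and
$L_y=\bigcap_jV_{y|j}$. We need two forms of transversality.
\begin{enumerate}
\item[(L1)] Let $t$ be an initial segment of a point of $Y$, and suppose
that it first differs from $y$ at coordinate $i$. Then there is
$\zeta_y(t)\in2^i$ such that $\gamma(y,u)\in V_t$ implies
$\zeta_y(t)\sqsubset u$.
\item[(L2)] Two distinct points of $X$ lie on $L_y$ for only finitely many
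$y$.
\end{enumerate}
For (L1), let $y(i)=(e,c)$ and $t(i)=(e',c')$. If $\gamma(y,u)\in V_t$,
then $c\triangle\{(e,u|i)\}=c'\triangle\{(e',u|i)\}$. Hence $e\neq e'$, and
$c\triangle c'$ determines $u|i$. For (L2), let $x=\gamma(y,u)$ and
$x'=\gamma(y,u')$ with $u\neq u'$. For every $j$ with $u|j\neq u'|j$, the
set $w_j(x)\triangle w_j(x')$ determines $e_j$, and then $w_j(x)$ determines
$c_j$.

\subsection{The ideals} A tree $T$ on $\nn$ is \textit{monotone} if
$p\in T$ and $p\leq q$ imply $q\in T$. Every $p\in\bt$ has a unique
decomposition
\[ p=p_1\con\cdots\con p_k\con p', \]
where $p'\in T$ and each $p_i$ is a $\sqsubseteq$-minimal sequence outside
$T$. We call $p_1,\dots,p_k$ the \textit{blocks} of $p$ and we set
$\rho_T(p)=k$.

A \textit{scheme} is a continuous map $\mathbf{T}:s\mapsto T_s$ from
$2^\nn$ into the monotone trees. We write $\rho_s$ for $\rho_{T_s}$. Let
\[ N=\{(s|j,y|j):s\in2^\nn,\ y\in Y,\ j\in\nn\}. \]
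This is a finitely branching tree with body $2^\nn\times Y$. For
$s\in2^\nn$, $y\in Y$, $x\in X$ and $i\in\nn$ we set
\begin{align*}
B_{s,y}&=\{(s|j,y|j):j\in\nn\},\\
G^i_{s,x}&=\{(s|j,t)\in N: j\in\nn,\ x\in V_t\text{ and }
\rho_s(\tau_j(x))\leq i\}.
\end{align*}
Let $\iii(\mathbf{T})$ be the ideal generated by all these sets. It is
proper, since each generator involves a single $s$. It is $F_\sigma$, since
the generators depend continuously on $(s,y)$ and $(s,x)$, which range over
compact spaces.
\begin{lem}\label{l:sel}
For every scheme $\mathbf{T}$ the ideal $\iii(\mathbf{T})$ is selective.
\end{lem}
\begin{proof}
Let $\uuu$ be an ultrafilter disjoint from $\iii(\mathbf{T})$. We find
countably many members of $\uuu$ such that each generator misses one of
them. There is a branch $(s,y)$ such that, for every $k$, the set of nodes
extending $(s|k,y|k)$ belongs to $\uuu$. These sets and
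$N\setminus B_{s,y}$ take care of all generators except those of the form
$G^i_{s,\gamma(y,u)}$.

If $\{(s',t):s'\not\sqsubset s\}\in\uuu$, then this set misses all the
remaining generators. Otherwise $t\not\sqsubset y$ for $\uuu$-almost all
nodes $(s',t)$, and $\zeta_y(t)$ converges along $\uuu$ to some
$u_0\in2^\nn$. By (L1), the sets
$\{(s',t):t\not\sqsubset y,\ u_0|k\sqsubseteq\zeta_y(t)\}$ take care of all
$u\neq u_0$. Only the countably many generators $G^i_{s,\gamma(y,u_0)}$ are
left, and their complements belong to $\uuu$.
\end{proof}
\begin{prop}\label{p:pos}
If there is a Borel map $s\mapsto\beta_s$ with $\beta_s\in[T_s]$ for all
$s$, then $\iii(\mathbf{T})$ is representable.
\end{prop}
\begin{proof}
As the trees are monotone, we may assume that each $\beta_s$ is
non-decreasing. Call an edge $(p,r)$ \textit{$s$-slow} if
$r<\beta_s(|p|)$. Let $R^i_s$ be the set of those $q\in\bt$ for which there
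is no $s$-slow edge $(p,r)$ with $p\con r\sqsubseteq q$ and $\rho_s(p)>i$.
Then
\begin{equation}\label{e:sand}
\{q:\rho_s(q)\leq i\}\subseteq R^i_s\subseteq\{q:\rho_s(q)\leq i+1\}.
\end{equation}
The first inclusion is clear. For the second, suppose that $q$ has an
$(i+2)$-th block, starting at position $l_0$. This block is not in $T_s$,
so at one of its positions $l_0+l$ we have
$q(l_0+l)<\beta_s(l)\leq\beta_s(l_0+l)$. Since
$\rho_s(q|(l_0+l))=i+1$, we get $q\notin R^i_s$. We also note that
\begin{equation}\label{e:fast}
p\in R^i_s\Leftrightarrow p\con r\in R^i_s\quad
\text{if $(p,r)$ is not $s$-slow.}
\end{equation}
Put
\[ H^i_{s,x}=\{(s|j,t)\in N:j\in\nn,\ x\in V_t\text{ and }
\tau_j(x)\in R^i_s\}. \]
By \eqref{e:sand}, the Borel family formed by the sets $H^i_{s,x}$ and
$B_{s,y}$ generates $\iii(\mathbf{T})$. We verify the hypothesis of Lemma
\ref{l:rep}. By a diagonal argument, it is enough to find a subsequence
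that works for all but countably many of these sets.

So let $n_k=(s_k,t_k)$ be distinct nodes, of length $j_k$. Passing to a
subsequence, we may assume that they converge to a branch $(s,y)$. Apart
from $B_{s,y}$ and the sets $H^i_{s,\gamma(y,u)}$, each member of our
family contains only finitely many $n_k$. After a further refinement we are
in one of three cases.

If $s_k\not\sqsubset s$ for all $k$, then no $H^i_{s,\gamma(y,u)}$ contains
any $n_k$.

If $t_k\not\sqsubset y$ for all $k$, we may assume that $\zeta_y(t_k)$
converges to some $u_0$. By (L1), for $u\neq u_0$ the set
$H^i_{s,\gamma(y,u)}$ contains only finitely many $n_k$.

Finally, suppose that $n_k\in B_{s,y}$ for all $k$. Let
$e^k=(p_k,r_k,v_k,\sigma_k,\iota_k)$ be the label of $y$ at coordinate
$j_k$. Then $n_k\in H^i_{s,\gamma(y,u)}$ if and only if $e^k[u]\in R^i_s$.
We may assume that $1_{R^i_s}(p_k)$ converges for every $i$, and that one
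of the following holds.
\begin{enumerate}
\item[(a)] The labels $e^k$ are all equal. Then there is nothing to prove.
\item[(b)] The $p_k$ are all equal and $r_k\to\infty$. Then the edges are
eventually not $s$-slow, and \eqref{e:fast} gives convergence.
\item[(c)] $\kappa(p_k)\to\infty$ and $v_k$ converges to some
$u_0\in2^\nn$. Then for $u\neq u_0$ we have $e^k[u]=p_k$ eventually.
\end{enumerate}
In every case at most countably many sets remain.
\end{proof}

\subsection{Averaging} Our next goal is the following partial converse.
\begin{prop}\label{p:neg}
If $\iii(\mathbf{T})$ is representable, then there is a partial function
$\varphi$ from $2^\nn\times\nn$ to $\nn$, with co-analytic graph, such that
for every $s$ there are $l\in\nn$ and $\beta\in[T_s]$ with
$\varphi(s,l)=\beta(l)$.
\end{prop}
We define a probability $\pp$ on $Y\times2^\nn$. The variables $u$, $e_j$
and $c_j$ $(j\in\nn)$ are independent, and $u$ and $c_j$ are uniformly
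distributed. To choose $e_j\in E_j$, we pick its edge $(p,r)$ with
probability proportional to $2^{-\kappa(p)-r}$, and then we pick
$v_j,\sigma_j,\iota_j$ uniformly. We regard $x=\gamma(y,u)$,
$\tau_j=\tau_j(x)$ and $w_j=w_j(x)$ as random variables, and we let $\mu$
be the law of $x$. Put $\eta_j=(u,w_j,(y(i))_{i\neq j})$.

For an edge $(p,r)$ and $j$ large, let $C_j$ be the event that $e_j$ has
this edge. For $q\in\{p,p\con r\}$ let
$D^q_j=C_j\cap\{v_j\sqsubset u\}\cap\{\tau_j=q\}$.
\begin{enumerate}
\item[(P1)] The variable $x$ is a function of $\eta_j$ and $\tau_j$. The
variable $\tau_j$ is independent of $\eta_j$. So is each event $D^q_j$, and
$\pp(D^q_j)=2^{-\kappa(p)-1}\pp(C_j)$.
\item[(P2)] The events $C_j$, and the events $\{\tau_j=q\}$ for a fixed
$q\in\bt$, have probabilities bounded away from $0$ for large $j$. The
conditional expectation of a bounded measurable function $F$, given either
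of them, tends to $\ee F$ as $j\to\infty$.
\item[(P3)] The conditional law of $y$ given $x$ is almost surely
non-atomic.
\end{enumerate}
Indeed, as the $c_j$ are uniform, the sequence $(w_j)_j$ is independent of
$(u,(e_j)_j)$, and $e_j$ is independent of $\eta_j$. Given $\eta_j$ and
$C_j$, each of the events $D^p_j$ and $D^{p\con r}_j$ has probability
$2^{-\kappa(p)-1}$. This yields (P1). The first part of (P2) is clear. The
second follows because the events are independent of $(u,y|j)$, and $F$ can
be approximated in $L_1$ by functions of $(u,y|j)$. Finally, the sequence
$(\iota_j)_j$ is uniformly distributed and independent of $x$, which gives
(P3).

Now assume that $\iii(\mathbf{T})$ is representable, and let $\GG$ be given
by Lemma \ref{l:G}. Let $\GG^i_{s,x}$ be the set of those $g\in\GG$ such
that $g=1$ on $G^0_{s,x}$ and $\supp g\setminus G^i_{s,x}$ is covered by
finitely many generators of the form $B_{s',y'}$, or $G^{i'}_{s',x'}$ with
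$(s',x')\neq(s,x)$. The sets $\GG^i_{s,x}$ are convex, and the relation
$g\in\GG^i_{s,x}$ is analytic. By (G1), for every $(s,x)$ some
$\GG^i_{s,x}$ is nonempty.
\begin{lem}\label{l:pot}
Fix $s$, $i$ and a Borel set $X'\subseteq X$. Let $x\mapsto g_x$ be a Borel
map with $g_x\in\GG^i_{s,x}$ for $x\in X'$ and $g_x=0$ otherwise. Put
\[ \xi_j=g_x(s|j,y|j),\qquad a_j(p)=\ee[\xi_j\mid\tau_j=p],\qquad
a(p)=\limsup_ja_j(p). \]
Then the following hold.
\begin{enumerate}
\item[(i)] $a(\varnothing)=\mu(X')$.
\item[(ii)] $a(p)=0$ whenever $\rho_s(p)>i$.
\item[(iii)] $\lim_{r\to\infty}a(p\con r)=a(p)$ for every $p\in\bt$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\tau_j=\varnothing$, then $(s|j,y|j)\in G^0_{s,x}$ and so
$\xi_j=1_{X'}(x)$. Now apply (P2).

(ii) Fix $x\in X'$, and consider the finitely many generators which cover
$\supp g_x\setminus G^i_{s,x}$. The branch $B_{s,y}$ has infinite
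intersection with $B_{s',y'}$ only if $y=y'$. It has infinite intersection
with $G^{i'}_{s',x'}$ only if $s'=s$ and $x'\in L_y$, and in this case
$x'\neq x$. By (L2), only finitely many $y$ with $x\in L_y$ are affected.
So, by (P3), almost surely $\xi_j1_{\{\tau_j=p\}}=0$ for all large $j$.
Dominated convergence and (P2) give $a_j(p)\to0$.

(iii) Consider an edge $(p,r)$ and an endpoint $q$. By (P1), $\xi_j$ is a
function of $\eta_j$ and $\tau_j$, and $a_j(q)=\ee[\xi_j\mid D^q_j]$.
Therefore
\[ a_j(p\con r)-a_j(p)=2^{\kappa(p)+1}\,
\ee\big[\xi_j\,1_{[v_j]}(u)\,(-1)^{u(r)+\sigma_j}\bigm|C_j\big]. \]
The event $C_j$, the values $v_j,\sigma_j$ and the node $(s|j,y|j)$ depend
only on $y$. Integrating first in $u$, we get
$|a_j(p\con r)-a_j(p)|\leq2^{\kappa(p)+1}\ee[M_r\mid C_j]$, where
\[ M_r(y)=\max_{v\in2^{\kappa(p)}}\ \sup_{n\in N}
\Big|\int_{[v]}g_{\gamma(y,u)}(n)(-1)^{u(r)}\,du\Big|. \]
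Letting $j\to\infty$ and using (P2), we obtain
$|a(p\con r)-a(p)|\leq2^{\kappa(p)+1}\ee M_r$. By Lemma \ref{l:rad},
$M_r(y)\to0$ for every $y$, and so $\ee M_r\to0$.
\end{proof}
The function $a$ depends on the choice of the $g_x$, which need not be
Borel in $s$. We get around this by approximating $a$ uniformly by one of
countably many definable functions.

Let $\omega\mapsto(s_\omega,x_\omega,i_\omega,g_\omega)$ be a continuous map
from $\nn^\nn$ onto $\{(s,x,i,g):g\in\GG^i_{s,x}\}$. Let $F^i_{s,x}$ be the
closed set of those $\omega$ with $(s_\omega,x_\omega,i_\omega)=(s,x,i)$. A
\textit{name} is a tuple $\nu=(i,O_1,\dots,O_R,C)$, where $i\in\nn$, the
$O_l$ are basic open subsets of $\nn^\nn$, and $C\subseteq X$ is clopen
with $\mu(C)>0$. There are countably many names. With the convention
$\inf\varnothing=1$, we set
\begin{align*}
h^\nu_{s,x}(n)&=\frac1R\sum_{l=1}^R\inf\{g_\omega(n):
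\omega\in F^i_{s,x}\cap O_l\},\\
b^\nu_s(p)&=\frac1{\mu(C)}\limsup_j\,
\ee\big[1_C(x)\,h^\nu_{s,x}(s|j,y|j)\bigm|\tau_j=p\big].
\end{align*}
Each infimum is a lower semianalytic function of $(s,x)$. By \S 2.3,
\begin{equation}\label{e:coan}
\{s:b^\nu_s(p)\geq\theta\}\ \text{ is co-analytic for all $\nu$, $p$ and
$\theta$.}
\end{equation}
\begin{lem}\label{l:approx}
For every $s$ there are a name $\nu=(i,\dots)$ and a bounded function
$\bar a:\bt\to[0,\infty)$ which satisfies \textup{(ii)} and \textup{(iii)}
of Lemma \ref{l:pot}, such that $\bar a(\varnothing)\geq1/2$ and
$|\bar a-b^\nu_s|\leq2\eps$, where $\eps=1/(20(i+1))$.
\end{lem}
\begin{proof}
Choose $i$ such that the analytic set $\{x:F^i_{s,x}\neq\varnothing\}$ has
positive measure. For each $x$ in this set, Lemma \ref{l:osc} provides
basic open sets $O_1,\dots,O_R$, all meeting $F^i_{s,x}$, with
\[ \frac1R\sum_l\osc(n,F^i_{s,x}\cap O_l)\leq\eps\qquad(n\in N). \]
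The set of $x$ for which a given list works is the intersection of an
analytic and a co-analytic set. Hence one list works on a set of positive
measure. By the Jankov--von Neumann theorem, on a Borel subset $X''$ of
positive measure there are Borel maps
$x\mapsto\omega_l(x)\in F^i_{s,x}\cap O_l$. Choose a clopen set $C$ such
that $X'=X''\cap C$ satisfies $\mu(X')>(1-\eps)\mu(C)$. This defines $\nu$.

Put $g_x=\frac1R\sum_lg_{\omega_l(x)}\in\GG^i_{s,x}$ for $x\in X'$, and
$g_x=0$ otherwise. For all $x$ and $n$ we have
\[ |g_x(n)-1_C(x)h^\nu_{s,x}(n)|\leq\eps1_C(x)+1_{C\setminus X'}(x). \]
Let $a$ be as in Lemma \ref{l:pot}. By (P2), the function
$\bar a=a/\mu(C)$ is as required.
\end{proof}
\begin{proof}[Proof of Proposition \ref{p:neg}]
For a tuple $\delta=(\nu,p^*,\theta,l_0)$, where $\nu$ is a name,
$p^*\in\bt$, $\theta\in\mathbb{Q}$ and $l_0\in\nn$, let
\[ W^\delta_{s,l}=\big\{p(l_0+l):p\sqsupseteq p^*,\ |p|>l_0+l
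\text{ and }b^\nu_s(p)\geq\theta\big\}. \]
By \eqref{e:coan}, the relation $m\in W^\delta_{s,l}$ is co-analytic. We
claim that for every $s$ there is $\delta$ with
\begin{equation}\label{e:good}
\varnothing\neq W^\delta_{s,l}\subseteq\{\beta(l):\beta\in[T_s]\}
\quad\text{for all }l.
\end{equation}
Granting this, enumerate the tuples as $(\delta_l)_l$, and let $\varphi$
uniformize the co-analytic set $\{(s,l,m):m\in W^{\delta_l}_{s,l}\}$. Then
$\varphi$ is as desired.

To prove the claim, fix $s$ and take $\nu,i,\eps,\bar a$ from Lemma
\ref{l:approx}. Property (iii) has the following consequence.
\begin{enumerate}
\item[($*$)] If $\bar a(p)>c$, then $p$ extends to some $\beta'\in\nn^\nn$
with $\bar a(\beta'|l)>c$ for all $l\geq|p|$.
\end{enumerate}
Let $\theta_k=\sup\{\bar a(p):\rho_s(p)\geq k\}$, with
$\sup\varnothing=0$. Then $\theta_0\geq1/2=10(i+1)\eps$ and
$\theta_{i+1}=0$. So $\theta_k\geq\theta_{k+1}+10\eps$ for some $k\leq i$.
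Pick $p^*$ with $\rho_s(p^*)\geq k$ and $\bar a(p^*)>\theta_{k+1}+9\eps$.
Necessarily $\rho_s(p^*)=k$. Let $l_0$ be the total length of the $k$
blocks of $p^*$, and choose a rational $\theta$ with
$\theta_{k+1}+2\eps<\theta<\theta_{k+1}+7\eps$.

By ($*$), $p^*$ has arbitrarily long extensions $p$ with
$\bar a(p)>\theta_{k+1}+9\eps$, and these satisfy $b^\nu_s(p)\geq\theta$.
So every $W^\delta_{s,l}$ is nonempty. Conversely, let $p\sqsupseteq p^*$
and $b^\nu_s(p)\geq\theta$. Then $\bar a(p)>\theta_{k+1}$. By ($*$) and the
definition of $\theta_{k+1}$, $p$ extends to some $\beta'$ none of whose
initial segments has more than $k$ blocks. This means that
$(\beta'(l_0+l))_l$ is a branch of $T_s$, and \eqref{e:good} follows.
\end{proof}

\subsection{The coding} It remains to construct schemes for which the gap
between Propositions \ref{p:pos} and \ref{p:neg} does not matter.
\begin{lem}\label{l:code}
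Let $P\subseteq2^\nn$ be $\SB^1_2$. There is a continuous map
$(z,s)\mapsto T^z_s$ from $2^\nn\times2^\nn$ into the monotone trees with
the following properties.
\begin{enumerate}
\item[(i)] If $z\in P$, there is a Borel map $s\mapsto\beta_s\in[T^z_s]$.
\item[(ii)] If $z\notin P$, then for every partial function $\varphi$ from
$2^\nn\times\nn$ to $\nn$ with co-analytic graph there is $s$ such that
$\varphi(s,l)<\beta(l)$ whenever $\beta\in[T^z_s]$ and $\varphi(s,l)$ is
defined.
\end{enumerate}
\end{lem}
\begin{proof}
Choose trees $Q_{z,\alpha}$ on $\nn$, depending continuously on
$(z,\alpha)\in2^\nn\times\nn^\nn$, such that $z\in P$ if and only if some
$Q_{z,\alpha}$ is well-founded. Let
$U\subseteq2^\nn\times(2^\nn\times\nn\times\nn)$ be a universal co-analytic
set. Let $\psi$ be a partial function with co-analytic graph which
uniformizes $\{(s,l,m):(s,s,l,m)\in U\}$. Choose trees $S_{s,l,m}$ on
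$\nn$, depending continuously on $s$, such that $S_{s,l,m}$ is well-founded
if and only if $\psi(s,l)=m$.

A \textit{morphism} of trees is a map preserving length and extension. A
\textit{witness} for $(z,s)$ is a triple $(b,\alpha,(\pi_{l,m})_{l,m})$,
where $b,\alpha\in\nn^\nn$ and $\pi_{l,m}:\bt\to\bt$, such that
$\pi_{l,m}$ restricts to a morphism $Q_{z,\alpha}\to S_{s,l,m}$ whenever
$m\geq b(l)$. Identify the space of triples with $\nn^\nn$ by a
homeomorphism under which the code of $(b,\alpha,\pi)$ is $\geq b$. The set
$F$ of all $(z,s,\beta)$ such that $\beta$ codes a witness for $(z,s)$ is
closed.

Let $T^z_s$ consist of $\varnothing$ and of those $p\in\nn^j$ $(j\geq1)$ for
which $[z|j]\times[s|j]\times[q]$ meets $F$ for some $q\leq p$. These trees
are monotone and depend continuously on $(z,s)$. By K\"onig's lemma,
$\beta\in[T^z_s]$ if and only if $\beta$ dominates the code of a witness
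for $(z,s)$.

(i) Fix $\alpha$ such that $Q=Q_{z,\alpha}$ is well-founded. For a tree $S$
define, by induction on $q\in Q$, when a node $w\in S$ \textit{accepts}
$q$: this happens if every immediate successor of $q$ in $Q$ is accepted by
some immediate successor of $w$ in $S$. For fixed $w$ and $q$ this is a
Borel condition on $S$. Call $S$ \textit{large} if its root accepts the
root of $Q$. For large $S$ we obtain a morphism $Q\to S$, in a Borel way,
by always choosing the least suitable successor. Every ill-founded tree is
large, since the nodes on an infinite branch accept all $q$. Hence, for
given $s$ and $l$, at most one of the trees $S_{s,l,m}$ is not large. Let
$b(l)$ be least such that $S_{s,l,m}$ is large for all $m\geq b(l)$.
Together with $\alpha$ and the morphisms just described, extended by a
constant value, this gives a witness which is a Borel function of $s$.

(ii) Choose $s$ such that $U_s$ is the graph of $\varphi$. Then
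$\psi(s,\cdot)=\varphi(s,\cdot)$. Let $\beta\in[T^z_s]$ dominate the code
of a witness $(b,\alpha,\pi)$, and let $m=\varphi(s,l)$. The tree
$Q_{z,\alpha}$ is ill-founded and $S_{s,l,m}$ is well-founded, so there is
no morphism from the former to the latter. Thus $m<b(l)\leq\beta(l)$.
\end{proof}
Given $P$, let $\iii_z$ be the ideal of the scheme $s\mapsto T^z_s$, and
identify $N$ with $\nn$. The generators depend continuously on $z$ as well,
so $\{(z,A):A\in\iii_z\}$ is $F_\sigma$. Each $\iii_z$ is selective by
Lemma \ref{l:sel}. If $z\in P$, then $\iii_z$ is representable by Lemma
\ref{l:code}(i) and Proposition \ref{p:pos}. If $z\notin P$, then it is not,
by Lemma \ref{l:code}(ii) and Proposition \ref{p:neg}. This proves Theorem
II.
\begin{cor}\label{c:basis}
Let $\preceq$ be the Kat\v{e}tov order, the Rudin--Keisler order, or the
relation of being isomorphic to a restriction. There is no sequence
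$(\jjj_k)_k$ of Borel ideals such that an $F_\sigma$ selective ideal $\iii$
is non-representable exactly when $\jjj_k\preceq\iii$ for some $k$.
\end{cor}
\begin{proof}
Apply Theorem II to a set $P$ which is $\SB^1_2$ but not $\PB^1_2$. The
statement that $\jjj_k\preceq\iii_z$ for some $k$ has the form
$\exists k\,\exists\pi\in\nn^\nn\,\forall A\subseteq\nn$ followed by a Borel
condition. So it defines a $\SB^1_2$ set, which cannot be the complement of
$P$.
\end{proof}
\begin{rem}
Theorem II gives a lower bound only. We do not know whether
representability of $F_\sigma$ ideals is itself a $\SB^1_2$ property.
\end{rem}


\section{Proof of Theorem III}

Suppose first that the dichotomy holds, and let $(D_k)_k$ be a decreasing
sequence of positive sets. Consider
\[ M=\big\{\tfrac1k\delta_0+(1-\tfrac1k)\delta_m:k\geq2,\ m\in D_k\big\}. \]
Alternative (i) fails. Let $(k_i,m_i)_i$ be the parameters of a sequence as
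in (ii). Since $\{0\}\in\iii$, we have $k_i\to\infty$. Every member of
$\iii$ contains $m_i$ for only finitely many $i$. So $\{m_i:i\in\nn\}$
belongs to $\iii^\perp$ and is almost contained in every $D_k$. By Theorem
\ref{t:sel}, $\iii$ is selective.

Conversely, let $\iii$ be analytic and selective, and fix a continuous
surjection $\phi:\nn^\nn\to\iii$. We use selectivity through two lemmas.
The first is the usual category argument for bisequential ideals.
\begin{lem}\label{l:fin}
For every nonempty $Q\subseteq\nn^\nn$ there are basic open sets
$O_1,\dots,O_l$, all meeting $Q$, such that
$\bigcap_{i}\bigcup_{x\in Q\cap O_i}\phi(x)\in\iii$.
\end{lem}
\begin{proof}
Otherwise some ultrafilter disjoint from $\iii$ contains
$\bigcup_{x\in Q\cap O}\phi(x)$ for every basic open $O$ meeting $Q$. By
bisequentiality it contains sets $D_k$ such that the closed sets
$\{x:\phi(x)\cap D_k=\varnothing\}$ cover $\nn^\nn$. One of these has
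nonempty interior relative to $\overline{Q}$. This gives two disjoint
members of the ultrafilter.
\end{proof}
The second is the Fatou property of Fr\'echet ideals (compare \cite{So}).
\begin{lem}\label{l:fatou}
Let $\xi\mapsto A_\xi\in\iii$ be a measurable map on a finite measure space
$(H,\lambda)$, and let $\delta>0$. Then
$\{m:\lambda(\{\xi:m\in A_\xi\})\geq\delta\}\in\iii$.
\end{lem}
\begin{proof}
Otherwise this set contains some $B\in\iii^\perp$. By Fatou's lemma,
$A_\xi\cap B$ is infinite for some $\xi$, which is absurd.
\end{proof}
Let $M$ be a set for which (i) fails. Then there is an ultrafilter $\uuu$
on $M$ such that
\begin{equation}\label{e:null}
\lim_{\mu\to\uuu}\mu(A)=0\quad\text{for every }A\in\iii.
\end{equation}
Call $W\subseteq\nn^\nn$ \textit{$\eps$-small} if there is $M'\in\uuu$ with
$\mu(\phi(x))\leq\eps$ for all $x\in W$ and $\mu\in M'$.
\begin{lem}\label{l:small}
For every $\eps>0$, each nonempty closed set $P\subseteq\nn^\nn$ has a
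nonempty relatively open $\eps$-small subset.
\end{lem}
\begin{proof}
Suppose not. Let $T$ be the pruned tree with body $P$, and put
$P_t=P\cap[t]$. For $t\in T$ and $\uuu$-almost every $\mu$ there is a finite
set $F_{\mu,t}$ with $\mu(F_{\mu,t})>\eps$ which is contained in $\phi(x)$
for some $x\in P_t$. For the other $\mu$ put $F_{\mu,t}=\varnothing$.
Define $\tau_\mu:\nn\to2^T$ by letting $\tau_\mu(m)(t)=1$ if and only if
$m\in F_{\mu,t}$. Let $\lambda$ be the weak* limit, along $\uuu$, of the
images of the measures $\mu$ under the maps $\tau_\mu$. The clopen sets
$E_t=\{\xi\in2^T:\xi(t)=1\}$ satisfy $\lambda(E_t)\geq\eps$.

The unit ball of $L_2(\lambda)$ is weakly compact and metrizable. By the
Jankov--von Neumann theorem there is a Baire measurable map
$\psi:P\to L_2(\lambda)$ such that $\psi(x)$ is a weak cluster point of
$(1_{E_{x|j}})_j$. It is norm continuous on a dense $G_\delta$ subset of
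$P$, inside which we choose a countable dense set $Q$. For $x\in Q$ fix a
Borel version of $\psi(x)$ and put $H_x=\{\psi(x)>0\}$. Since
$\int\psi(x)\,d\lambda\geq\eps$, we have $\lambda(H_x)>0$. By continuity,
\begin{equation}\label{e:cont}
\lambda(H_x\setminus H_{x'})\to0\quad\text{as $x'\to x$ in $Q$.}
\end{equation}

Let $Q_\xi=\{x\in Q:\xi\in H_x\}$, and apply Lemma \ref{l:fin} to each
nonempty $Q_\xi$. There are only countably many possible outcomes. So there
are basic open sets $O_1,\dots,O_l$ and points $x_i\in Q\cap O_i$ such
that, with
\[ A_\xi=\bigcap_{i=1}^l\ \bigcup_{x\in Q_\xi\cap O_i}\phi(x), \]
the analytic set $H=\{\xi\in\bigcap_iH_{x_i}:A_\xi\in\iii\}$ has positive
measure. Put $\eta=\lambda(H)/4l$.

Fix $i$. Choose a sequence of initial segments $t$ of $x_i$ along which
$1_{E_t}\to\psi(x_i)$ weakly. By \eqref{e:cont} we may thin it out so that
$[t]\subseteq O_i$ for all its terms and
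\[ \sum_t\ \sup_{x\in Q\cap P_t}\lambda(H\setminus H_x)<\eta. \]
The corresponding sets $E_t$ cover almost all of $H_{x_i}$. Hence there is
a finite set $\Delta_i$ of terms with
$\lambda(H\setminus\bigcup_{t\in\Delta_i}E_t)<\eta$. Let
$\Delta=\bigcup_i\Delta_i$.

As $F_{\mu,t}$ is finite and $Q$ is dense, for $\mu\in M$ and $t\in\Delta$
there is $x_{\mu,t}\in Q\cap P_t$ with
$F_{\mu,t}\subseteq\phi(x_{\mu,t})$. The set
\[ H^\mu=H\cap\bigcap_{i=1}^l\bigcup_{t\in\Delta_i}E_t\cap
\bigcap_{t\in\Delta}H_{x_{\mu,t}} \]
has measure at least $\lambda(H)/2$. Put
$\delta=2^{-|\Delta|-1}\lambda(H)$. There is a pattern $c\in2^\Delta$ such
that the cylinder $C=\{\xi:\xi|_\Delta=c\}$ satisfies
$\lambda(H^\mu\cap C)\geq\delta$ for $\uuu$-almost every $\mu$.

Take such a $\mu$, and let $\tau_\mu(m)\in C$ and $\xi\in H^\mu\cap C$. For
each $i$ there is $t\in\Delta_i$ with $c(t)=\xi(t)=1$. Then
$m\in F_{\mu,t}\subseteq\phi(x_{\mu,t})$ and
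$x_{\mu,t}\in Q_\xi\cap O_i$. Thus $m\in A_\xi$. It follows that
$\tau_\mu^{-1}(C)$ is contained in
\[ B=\big\{m:\lambda(\{\xi\in H:m\in A_\xi\})\geq\delta\big\}, \]
a set which does not depend on $\mu$. Therefore
$\lim_{\mu\to\uuu}\mu(B)\geq\lambda(C)\geq\delta$. But $B\in\iii$ by Lemma
\ref{l:fatou}, and this contradicts \eqref{e:null}.
\end{proof}
Fix $\eps>0$, and let $O$ be the union of all basic open sets which can be
covered by countably many $\eps$-small sets. If $O$ were not the whole
space, Lemma \ref{l:small} applied to its complement would enlarge it. So
$\nn^\nn$ is a countable union of $\eps$-small sets. Letting $\eps$ run
over the positive rationals, we get sets $M_k\in\uuu$ with the following
property: for every $A\in\iii$ and $\eps>0$ there is $k$ such that
$\mu(A)\leq\eps$ for all $\mu\in M_k$. Any sequence with
$\mu_k\in M_0\cap\dots\cap M_k$ satisfies (ii). This proves Theorem III.
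\begin{rem}
Let $(f_n)_n$ be a sequence and $f$ a point in an arbitrary compact space,
and assume that $\iii_f$ is an analytic selective ideal. Theorem III says
that whenever $\delta_f$ is in the weak* closure of a set of convex
combinations of the $\delta_{f_n}$, it is the limit of a sequence from that
set. For Rosenthal compacta this follows from \cite{BFT} and \cite{Go}. By
Proposition \ref{p:poly}, it also holds in situations where the ambient
compact space cannot even be chosen sequentially compact.
\end{rem}


\end{document}
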